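\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{fullpage}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\epsilon}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}

\title{Confinement and slow absorption of massive fields\\
in the quantum-corrected Schwarzschild black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faraoni and Giusti found that massive particles in radial free fall cannot
escape from an approximate form of the Ashtekar-Olmedo-Singh black hole of
Loop Quantum Gravity. Using the exact metric, we extend this confinement to
all worldlines of finite integrated acceleration and to all finite energy
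waves of a massive scalar field, whose greybody factor vanishes identically.
The cause is an effective radial pressure, not the negative energy density.
Unlike orbiting particles, the waves eventually lose all their energy to the
horizon. We determine the slowest possible decay of this energy, including
its constant: for data with $n$ time derivatives of finite energy it is
proportional to $(\ln\ln t/\ln t)^{2n\e}$, where $\e$ measures the quantum
corrections.
\end{abstract}

\section{Introduction}
\label{sec:1}

General relativity predicts its own breakdown inside black holes
\cite{Wald}, and a quantum theory of gravity is expected to remove the
singularities found there. A model that achieves this must still pass a
second test, that of reproducing known physics where the curvature is small.
The test is not trivial: a modification designed for the interior can change
the asymptotics of the exterior, and then even a minute correction can decide
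the ultimate fate of the matter surrounding the hole.

The effective black hole derived in Loop Quantum Gravity by Ashtekar, Olmedo,
and Singh \cite{AO1,AO2,AshtekarOlmedo} is a case in point. Its deviation
from the Schwarzschild solution of mass $m$ is controlled by
\be
\e=\left[1+\left(\frac{\gamma^2\Delta}{2\pi m^2}\right)^{1/3}\right]^{1/2}-1\,,
\ee
where $\gamma\simeq 0.2375$ is the Barbero-Immirzi parameter and
$\Delta\simeq 5.17\,l_{Pl}^2$ is the area gap. We assume only that $0<\e<1$,
which holds for all $m>0.05\,l_{Pl}$. The exact exterior line element of
Ref.~\cite{AshtekarOlmedo} can be written as\footnote{The signature is
$-+++$, and $G=c=1$. The mass $\mu$ of the scalar field is an inverse length,
and arguments of logarithms are measured in units of $r_S$.}
\be
ds^2=-N^2dt^2+B\,dr^2+R^2d\Omega_{(2)}^2\,,\qquad r>r_S=2m\,,
\label{metric}
\ee
\be
N^2=a^2\left(\frac{r}{r_S}\right)^{2\e}\frac{(1-z)(1-q^2z)(1+qz)^2}{h}\,,\qquad
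B=\frac{h\,(1+qz)^2}{(1-z)(1-q^2z)}\,,\qquad R^2=h\,r^2\,,
\label{functions}
\ee
where
\be
z=\left(\frac{r_S}{r}\right)^{1+\e},\quad
q=\frac{\e}{2+\e}\,,\quad
a=\frac{1}{(1+q)^2}\,,\quad
h=1+\frac{\e^4(2+\e)^4}{256}\left(\frac{r_S}{r}\right)^4 .
\ee
Most studies use the simpler metric obtained by setting $q=0$ and $a=h=1$,
which already differs from the exact one at first order in $\e$
\cite{Daghigh}. Our results hold for both.

The lapse $N$ grows without bound, and the meaning of this fact has been
debated. The geometry is not asymptotically flat in the usual sense
\cite{Bouhmadi}, although it approaches a flat metric at spatial infinity in
a weaker sense and has a well defined ADM energy \cite{AshtekarOlmedo}.
Working with the simplified metric, Faraoni and Giusti \cite{FG} showed that
radial timelike geodesics never reach infinity and that photons arrive there
infinitely redshifted. They attributed these effects to the negative
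effective energy density. They also reported a divergent shift of the
innermost stable circular orbit, but Saadati and Shojai \cite{Saadati} later
showed that the shift is finite and that all larger circular orbits are
stable. As for fields, the ringdown of a massless scalar was studied in
\cite{Daghigh}, and the vacuum polarization of a massive one was computed
with Euclidean methods in \cite{Flachi}.

Geodesics do not settle the question of confinement, because matter can be
accelerated and, being made of waves, can tunnel. To our knowledge, the
evolution of a massive field on the background (\ref{metric}) has not been
determined. On the Schwarzschild background, localized massive waves decay
like a power of time \cite{SRVdM}. On Kerr-anti-de Sitter black holes, which
do confine, Holzegel and Smulevici \cite{HS1,HS2} proved that the uniform
decay rate is logarithmic. Still slower decay is known for certain
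horizonless microstate geometries, where Eperon, Reall, and Santos \cite{ERS}
found damping rates of order $\ex^{-2l\ln l}$ at angular momentum $l$, and
Keir \cite{Keir} proved a lower bound involving $\ln\ln t/\ln t$. We adopt
the strategy of \cite{HS1,HS2,Keir}, which uses a frequency splitting for
upper bounds and approximate modes for lower bounds. Here the two bounds can
be made to agree even in their constants.

In the next section we show that no worldline of finite integrated
acceleration escapes, and we identify the stress responsible for this. In
Sec.~\ref{sec:3} we prove that a massive scalar field is confined uniformly
in time and that its greybody factor is zero. Sec.~\ref{sec:4} shows that the
horizon absorbs all of its energy and bounds the time required. In
Sec.~\ref{sec:5} we construct waves that saturate this bound and obtain our
main result, the decay law (\ref{main}). Conclusions are drawn in
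Sec.~\ref{sec:6}.

\section{Worldlines and effective pressure in the quantum-corrected black hole}
\label{sec:2}

In terms of the tortoise coordinate defined by $dx=\sqrt{B}\,dr/N$, the line
element is
\be
ds^2=N^2\left(-dt^2+dx^2\right)+R^2d\Omega_{(2)}^2\,.
\ee
Since $\e<1$, the coordinate $x$ covers the real line and $R'>0$, where a
prime denotes $d/dx$. Apart from this, we need only the behaviour of the
metric at the two ends. Both $N^2$ and $1/B$ have a simple zero at $r_S$,
hence
\be
N^2=\text{const.}\times\ex^{2\kappa x}\left[1+\cO(\ex^{2\kappa x})\right],\qquad
R=R(r_S)+\cO(\ex^{2\kappa x})\qquad (x\to-\infty)\,,
\label{hor}
\ee
where $\kappa>0$ is the surface gravity, while
\be
N=a\left(\frac{R}{r_S}\right)^{\e}\left[1+\cO(1/R)\right],\qquad
R'=N\left[1+\cO(1/R)\right]\qquad (x\to+\infty)\,.
\label{inf}
\ee
These expansions can be differentiated term by term.

Let $p\equiv N/R$. At large radii $N'\simeq\e Np$, $p'\simeq-(1-\e)p^2$, and
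$R''/R\simeq\e p^2$. Near the horizon $N'$ and $p'$ are positive and
$R''=\cO(p^2)$. By continuity there is a constant $k_0>0$ such that, for all
$x$,
\be
N'\geq-k_0Np\,,\qquad p'\geq-k_0p^2\,,\qquad |R''/R|\leq k_0p^2\,.
\label{global}
\ee
Moreover, Eqs.~(\ref{hor}) and (\ref{inf}) give
\be
\int_{-\infty}^xp\,dy=\ln R+\cO(1)\,,\qquad
\int_{-\infty}^xN\,dy=\cO(R)\,,\qquad
x=\cO(R^{1-\e})\quad\text{for }x>0\,.
\label{integrals}
\ee

Consider now any timelike worldline in the exterior, with 4-velocity $U^a$
and 4-acceleration $A^a$. Its energy per unit mass is
$\bar{E}=-U_at^a\geq N$, where $t^a$ is the static Killing vector. As in
Ref.~\cite{CGL}, the Killing equation gives $d\bar{E}/d\tau=-A_at^a$. Since
$A^a$ is orthogonal to $U^a$, and the part of $t^a$ orthogonal to $U^a$ has
length $\sqrt{\bar{E}^2-N^2}$, we have $|d\bar{E}/d\tau|\leq|A|\,\bar{E}$.
Therefore,
\be
N(\tau)\leq\bar{E}(0)\,\ex^{\Theta}\,,\qquad \Theta\equiv\int_0^\tau|A|\,d\tau'\,.
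\label{rocket}
\ee
Because $N\to\infty$, a worldline with bounded $\Theta$ stays within a finite
radius, whatever its direction and whatever the force acting on it. This
includes every timelike geodesic, and every rocket that retains a non-zero
fraction of its rest mass. The bound is optimal up to a factor of two, since
a radial kick of rapidity $\Theta$ given to a static particle carries it out
to $N=\bar{E}(0)\cosh\Theta$.

To see what makes $N$ diverge, define an effective density $\rho$ and radial
pressure $P_r$ through the Einstein equations. With $M$ the
Misner-Sharp-Hernandez mass, these read
\be
\frac{dM}{dR}=4\pi R^2\rho\,,\qquad
\frac{d\ln N}{dR}=\frac{M+4\pi R^3P_r}{R\,(R-2M)}\,.
\label{TOV}
\ee
The metric (\ref{functions}) has $M=\cO(R^{-\e})$, so the mass term in the
second equation is integrable at infinity and cannot produce the divergence.
Comparison with Eq.~(\ref{inf}) yields instead
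\be
P_r\simeq\frac{\e}{4\pi R^2}\,,
\ee
which dominates $\rho=\cO(R^{-3-\e})$ and exerts an attraction $\e/R$ per
unit mass. Two examples with $R=r$ confirm that the density is not the cause.
The metric with $N^2=1/B=1-z$ has the same $\rho$ and $M$ as that of
Ref.~\cite{FG}, but it lets particles with $\bar{E}>1$ escape. The metric
with $1/B=1-r_S/r$ and $N^2=(r/r_S)^{2\e}/B$ has $\rho=0$ and $M=m$, but it
confines them all.

\section{Mode functions, greybody factor, and confinement of a massive field}
\label{sec:3}

Let $\phi$ be a real test field obeying $\Box\phi=\mu^2\phi$ with $\mu>0$.
For $\phi=u(t,x)\,Y_l(\vartheta,\varphi)/R$, where $Y_l$ is a real normalized
spherical harmonic of degree $l$, the field equation becomes
\be
\ddot{u}+Hu=0\,,\qquad H=-\partial_x^2+V=D^\dagger D+W\,,
\ee
where a dot denotes $\partial_t$ and
\be
D=\partial_x-\frac{R'}{R}\,,\qquad
W=\mu^2N^2+l(l+1)\,p^2\,,\qquad V=W+\frac{R''}{R}\,.
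\ee
The Killing energy density and flux, multiplied by two, are
\be
\sigma=\dot{u}^2+(Du)^2+Wu^2\,,\qquad j=-2\,\dot{u}\,Du\,,\qquad
\dot{\sigma}+j'=0\,.
\label{balance}
\ee
We write
\be
\cE(t,X)=\int_X^\infty\sigma\,dx\,,\qquad
Q[f]=\int\left[(Df)^2+Wf^2\right]dx
\ee
for the energy outside the sphere $x=X$ and for the quadratic form of $H$,
and $\|\cdot\|$ for the norm of $L^2(dx)$. The energies of a general field
are the sums of those of its harmonics. We will use repeatedly the identity
\be
Q[\theta f]=\int\theta^2f\,Hf\,dx+\int\theta'^{\,2}f^2\,dx\,,
\label{IMS}
\ee
valid for a bounded Lipschitz function $\theta$ when there are no boundary
terms. It follows by integrating
$[D(\theta f)]^2=D(\theta^2f)\,Df+\theta'^{\,2}f^2$ by parts.

The potential $V$ is bounded below, decays exponentially at the horizon, and
tends to $+\infty$ at infinity. Hence $H$ is essentially self-adjoint
\cite{Teschl}, and $Q>0$ excludes negative spectrum and zero modes. For each
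$\omega>0$ the equation $H\psi=\omega^2\psi$ has, up to a factor, exactly one
solution that is square-integrable at $+\infty$. It can be taken real, and we
normalize it by
\be
\psi(x,\omega)\simeq\sqrt{2/\pi}\,\cos\left(\omega x+\alpha\right)\qquad
(x\to-\infty)\,,
\label{norm}
\ee
where $\alpha$ depends on $\omega$ and $l$. The outgoing and ingoing waves in
(\ref{norm}) have amplitudes of equal modulus. Thus a wave coming from the
horizon is totally reflected, and the greybody factor vanishes for every
frequency and angular momentum. Since this factor multiplies the thermal
spectrum \cite{Hawking}, no massive scalar quanta are radiated to infinity,
however hot the black hole is.

These modes are complete. If $\psi_-$ is the solution behaving as
$\ex^{-i\omega x}$ at the horizon, the kernel of $(H-\omega^2-i0)^{-1}$ is
$\psi_-(x_<)\,\psi(x_>)/(\psi_-'\psi-\psi_-\psi')$. The denominator equals
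$-i\omega\sqrt{2/\pi}\,\ex^{i\alpha}\neq0$, so the kernel is continuous up to
the positive real axis, where its imaginary part is
$\pi\,\psi(x,\omega)\psi(y,\omega)/(2\omega)$. Stone's formula \cite{Teschl}
states that the spectral measure is this imaginary part times
$d(\omega^2)/\pi$. The transform $\hat{f}(\omega)=\int f\psi\,dx$ is
therefore isometric, and the solution with initial data
$(u,\dot{u})=(u_0,u_1)$ is
\be
u(t,x)=\int_0^\infty\left(\hat{u}_0\cos\omega t
+\hat{u}_1\,\frac{\sin\omega t}{\omega}\right)\psi(x,\omega)\,d\omega\,.
\label{solution}
\ee
It has the conserved quantities
\be
E_n=\int_0^\infty\omega^{2n}\left(\omega^2\hat{u}_0^2+\hat{u}_1^2\right)d\omega\,.
\ee
Here $E_0$ is the total energy and, for a positive integer $n$, $E_n$ is the
energy of $\partial_t^n\phi$. We allow $n$ to be real.

We can now prove confinement. Let $\theta$ rise linearly from $0$ at
$x=X-r_S$ to $1$ at $x=X$, being constant elsewhere, and let $w$ be the
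minimum of $\mu^2N^2$ on $x\geq X-r_S$. Since $W\geq w$ there,
Eq.~(\ref{IMS}) gives
\be
Q[\theta u]\leq\sqrt{\frac{Q[\theta u]}{w}}\,\|Hu\|+\frac{E_0}{w\,r_S^2}\,,
\qquad\text{hence}\qquad
Q[\theta u]\leq\frac{\|Hu\|^2}{w}+\frac{2E_0}{w\,r_S^2}\,.
\ee
Adding $\int_X^\infty\dot{u}^2dx\leq Q[\dot{u}]/w$ and using
$E_1=\|Hu\|^2+Q[\dot{u}]$, we find that at all times
\be
\cE(t,X)\leq\frac{E_1+2E_0/r_S^2}{w}\,,\qquad
w\simeq a^2\mu^2\left(\frac{R(X)}{r_S}\right)^{2\e}\quad(X\to\infty)\,.
\label{confinement}
\ee
This bound does not involve $l$ and holds for arbitrary superpositions. A
solution of finite energy can be approximated in the conserved energy norm by
solutions with finite $E_1$. Therefore, for every solution of finite energy,
$\sup_t\cE(t,X)\to0$ as $X\to\infty$. Nothing tunnels to infinity.

To study tunnelling in the opposite direction we need the size of the modes.
By the inequalities (\ref{global}), the function $K=(l+k_0+1)\,p+\mu N$
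satisfies
\be
K'+K^2\geq(l+k_0+1)(l+1)\,p^2+\mu^2N^2\geq|V|\,.
\ee
Then $Z=\exp\int_{-\infty}^xK\,dy$ obeys $Z''\geq|V|Z$ and tends to $1$
exponentially at the horizon, so that
$Z(x)\geq1+\int_{-\infty}^x(x-y)\,|V|Z\,dy$. On the other hand, $\psi$ solves
the Volterra equation
\be
\psi(x)=\sqrt{2/\pi}\,\cos(\omega x+\alpha)
+\int_{-\infty}^x\frac{\sin\omega(x-y)}{\omega}\,V(y)\,\psi(y)\,dy\,,
\ee
whose kernel is bounded by $(x-y)|V|$. By induction, all its successive
approximations are bounded by $Z$. With Eq.~(\ref{integrals}), this proves
\be
|\psi(x,\omega)|\leq\exp\left[\,l\ln R+C\,(l+1+R)\right]
\qquad\text{for all }x,\ \omega,\ l\,.
\label{modebound}
\ee
From now on $C$ denotes a positive constant that may change from line to
line. It may depend on the metric, on $\mu$, and on the numbers $n$ and $x_0$
fixed below, but not on angular momenta, frequencies, times, or initial data.

\section{Absorption by the horizon}
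\label{sec:4}

Fix any sphere $x=x_0$ outside the horizon and any $n>0$. Consider smooth
initial data that vanish for $x\leq x_0$ and have all the energies $E_k$,
$k\geq0$, finite. We write $\cE(t)\equiv\cE(t,x_0)$ and define
\be
\cD_n(t)=\sup\frac{\cE(t)}{E_n}\,,
\label{Dn}
\ee
where the supremum is over all such non-zero data, with no restriction on
their angular dependence. Thus $\cD_n(t)$ is the smallest constant for which
$\cE(t)\leq\cD_n(t)\,E_n$ always holds. To bound it from above, it is enough
to treat each harmonic separately.

The relevant frequency scale is set by $w_l\equiv\min_{x\geq x_0}W$, which is
positive and increases with $l$. On $x\geq x_0$ the function $W$ lies between
two constant multiples of $R^{2\e}[\mu^2+l(l+1)/R^2]$, so for large $l$ its
minimum occurs at a radius of order $l$. Eq.~(\ref{inf}) applies there and
gives
\be
w_l=\frac{a^2\mu^2}{\e^\e(1-\e)^{1-\e}}\left(\frac{l}{\mu r_S}\right)^{2\e}
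\left[1+o(1)\right],\qquad\text{attained at}\quad
R\simeq\frac{l}{\mu}\sqrt{\frac{1-\e}{\e}}\,.
\label{wl}
\ee
This is the squared energy of a particle of mass $\mu$ on the distant stable
circular orbit of angular momentum $l$.

Every $f$ satisfies $w_l\int_{x_0}^\infty f^2dx\leq Q[f]$. Since the data
vanish for $x\leq x_0$, it follows that $\|u_0\|^2\leq Q[u_0]/w_l$ and that
$\left(\int u_1f\,dx\right)^2\leq\|u_1\|^2Q[f]/w_l$. Taking
$f=(H+\delta)^{-1}u_1$ and letting $\delta\to0^+$ in the latter gives
$\int\hat{u}_1^2\,\omega^{-2}d\omega\leq\|u_1\|^2/w_l$. Together with the
H\"older inequality $E_0^{\,n+1}\leq E_{-1}^{\,n}E_n$, these yield
\be
E_{-1}\leq\frac{E_0}{w_l}\,,\qquad E_0\leq\frac{E_n}{w_l^{\,n}}\,.
\label{ladder}
\ee
Let $L$ be a large integer. For the harmonics with $l>L$, energy conservation
and (\ref{ladder}) already give
\be
\cE(t)\leq w_L^{-n}E_n\qquad\text{at all times.}
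\label{highl}
\ee

For $l\leq L$, we split the integral (\ref{solution}) at the frequency
$\omega_c$ defined by $\omega_c^{2n}=4\,w_L^{\,n}$, so that
$\omega_c=\cO(L^\e)$. The high frequency part has total energy at most
$\omega_c^{-2n}E_n$. To treat the low frequency part choose $x_1>x_0$ such
that $\mu^2N^2\geq2\omega_c^2$ for $x\geq x_1$. By Eq.~(\ref{inf}), this can
be done with $R(x_1)\leq CL$. Apply the identity (\ref{IMS}) to $\psi$, with
$\omega\leq\omega_c$ and with $\theta$ rising linearly from $0$ at $x_0-r_S$
to $1$ at $x_0$:
\be
Q[\theta\psi]=\int\left(\omega^2\theta^2+\theta'^{\,2}\right)\psi^2dx
\leq\frac12\,Q[\theta\psi]
+\left(\omega_c^2+r_S^{-2}\right)\int_{x_0-r_S}^{x_1}\psi^2dx\,.
\ee
The equality also shows that $\omega^2\|\theta\psi\|^2\leq Q[\theta\psi]$.
Inserting the bound (\ref{modebound}), we obtain
\be
I(\omega)\equiv\int_{x_0}^\infty\left[\omega^2\psi^2+(D\psi)^2+W\psi^2\right]dx
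\leq2\,Q[\theta\psi]\leq\ex^{2L\ln L+CL}\,.
\label{Ibound}
\ee

As in Kato's theory of smooth operators \cite{Kato}, a bound on the modes
controls an integral over time. The Plancherel theorem applied to
(\ref{solution}) gives
\be
\int_{-\infty}^{\infty}u^2(t,x)\,dt
=\pi\int_0^\infty\left(\hat{u}_0^2+\frac{\hat{u}_1^2}{\omega^2}\right)
\psi^2(x,\omega)\,d\omega\,,
\label{plancherel}
\ee
with analogous formulae for $\dot{u}$ and $Du$. The exterior energy of the
low frequency part thus has time integral at most
$\pi E_{-1}\sup_{\omega\leq\omega_c}I(\omega)$. The energy of a sum of two
fields is at most twice the sum of their energies, hence
\be
\int_0^T\cE(t)\,dt\leq\ex^{2L\ln L+CL}E_{-1}+\frac{T}{2}\,w_L^{-n}E_n\,.
\label{average}
\ee

This controls only an average, and $\cE(t)$ need not be monotonic. We
therefore continue the half-line $x\geq x_0$ at time $t$ by an ingoing null
ray running to the horizon. The energy crossing this ray is
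\be
\mathcal{G}(t)=\int_{-\infty}^{x_0}
\left[(\dot{u}-Du)^2+Wu^2\right](t+x_0-x,\,x)\;dx\,,
\ee
the integrand being $\sigma+j$. Integrate the conservation law
(\ref{balance}) over the region between two such broken slices, cut off by an
outgoing null ray. The flux leaving through the latter is
$\sigma-j=(\dot{u}+Du)^2+Wu^2\geq0$. Letting the outgoing ray approach the
horizon shows that $\cE+\mathcal{G}$ is non-increasing, and so
\be
T\,\cE(T)\leq\int_0^T\left(\cE+\mathcal{G}\right)dt\,.
\label{monotone}
\ee

It remains to estimate $\mathcal{G}$. For $x\leq x_0$, Eqs.~(\ref{modebound})
and (\ref{plancherel}) give $\int u^2dt\leq\ex^{C(l+1)}E_{-1}$. In the same
region $\dot{u}-u'$ vanishes initially and obeys
$(\partial_t+\partial_x)(\dot{u}-u')=-Vu$, hence for $t\geq0$
\be
(\dot{u}-u')(t,x)=-\int_{x-t}^xV(y)\,u(t-x+y,\,y)\,dy\,.
\ee
By the Minkowski inequality,
\be
\left[\int_0^\infty(\dot{u}-u')^2dt\right]^{1/2}
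\leq\ex^{C(l+1)}E_{-1}^{1/2}\int_{-\infty}^x|V|\,dy\,.
\ee
Now $\dot{u}-Du=\dot{u}-u'+uR'/R$, and the functions $|V|$, $W$, and $R'/R$
are all bounded by $C(l+1)^2\ex^{2\kappa x}$ for $x\leq x_0$. The integral
over $x$ therefore converges, and
\be
\int_0^\infty\mathcal{G}(t)\,dt
\leq\int_{-\infty}^{x_0}dx\int_0^\infty\left[(\dot{u}-Du)^2+Wu^2\right]dt
\leq\ex^{C(l+1)}E_{-1}\,.
\label{Gbound}
\ee

We insert (\ref{average}) and (\ref{Gbound}) into (\ref{monotone}) and use
$E_{-1}\leq CE_n$, which follows from (\ref{ladder}) and $w_l\geq w_0$. The
result is
\be
\cE(T)\leq\left(\frac{\ex^{2L\ln L+CL}}{T}+\frac{1}{2\,w_L^{\,n}}\right)E_n
\qquad(l\leq L)\,.
\label{lowl}
\ee
Since $w_L$ grows only as a power of $L$, Eqs.~(\ref{highl}) and (\ref{lowl})
show that there is a constant $C_+$ such that, for all large $L$,
\be
\cD_n(t)\leq w_L^{-n}\qquad\text{whenever}\qquad t\geq\ex^{2L\ln L+C_+L}\,.
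\label{upper}
\ee

In particular, $\cD_n(t)\to0$. Smooth data of compact support are dense in
the energy norm, and each of them belongs to the class considered here if
$x_0$ is sufficiently negative. Consequently, $\cE(t,X)\to0$ as $t\to\infty$
for every $X$ and every solution of finite energy: the black hole absorbs the
whole field. This is in contrast with particles, which can remain forever on
their stable orbits.

\section{Long-lived waves and decay rate of the energy}
\label{sec:5}

The waves that survive longest are concentrated on the orbits (\ref{wl}). For
large $l$, let $\chi$ be the normalized ground state of $H$ on the half-line
$x>x_0$ with $\chi(x_0)=0$, and let $\nu^2$ be its eigenvalue. It exists
because $V\to\infty$, and clearly $\nu^2\geq w_l$. On an interval of length
$r_S$ around the minimum of $W$, both $W'/W$ and $R'/R$ are of order
$p=o(1)$. A trial function of fixed shape supported there gives
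$\nu^2\leq w_l[1+o(1)]+C$, hence
\be
\nu^2=w_l\left[1+o(1)\right].
\label{nu}
\ee

We estimate the amplitude of $\chi$ near $x_0$ with Agmon's method
\cite{Agmon}. For $x\geq x_0$ we have $p\geq R^{\e-1}/C$, while
$\nu\leq Cl^\e$. There is then a small constant $b>0$, independent of $l$,
such that $lp\geq2\nu$ on $[x_0,x_2]$, where $R(x_2)=bl$. Define
\be
g(x)=\int_x^{x_2}\left(lp-2\nu\right)dy\quad\text{for }x\leq x_2\,,\qquad
g(x)=0\quad\text{for }x>x_2\,.
\ee
The identity (\ref{IMS}) on the half-line, with $\theta=\ex^g$, reads
\be
\int_{x_0}^\infty\left\{\left[D(\ex^g\chi)\right]^2
+\left(W-\nu^2-g'^{\,2}\right)\ex^{2g}\chi^2\right\}dx=0\,.
\ee
The coefficient $W-\nu^2-g'^{\,2}$ is at least $4lp\nu-5\nu^2\geq3\nu^2$ for
$x<x_2$, and at least $-\nu^2$ for $x>x_2$. Therefore,
\be
\int_{x_0}^\infty\left[D(\ex^g\chi)\right]^2dx
+3\nu^2\int_{x_0}^{x_2}\ex^{2g}\chi^2dx\leq\nu^2\,.
\ee
On the interval $J=[x_0,x_0+r_S]$, Eq.~(\ref{integrals}) gives
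$g=l\ln l+\cO(l)$, because $\nu\,(x_2-x_0)=\cO(l)$. Also $g'=\cO(l)$ there.
It follows that the norms of $\chi$ and $\chi'$ in $L^2(J)$ are at most
$\ex^{-l\ln l+Cl}$. The equation $\chi''=(V-\nu^2)\chi$ extends this bound to
any fixed number of derivatives, each of which costs only a power of $l$.

Now let $v=\theta\chi$, where $\theta$ is a fixed smooth function that
vanishes near and below $x_0$ and equals $1$ for $x\geq x_0+r_S$. Then
\be
(H-\nu^2)\,v=S\equiv-\theta''\chi-2\theta'\chi'
\label{source}
\ee
is supported in $J$, and $\|H^kS\|\leq\ex^{-l\ln l+C_kl}$ for every integer
$k\geq0$. Iterating (\ref{source}) gives $\|H^kv\|=\nu^{2k}[1+o(1)]$. The
initial data $(u_0,u_1)=(0,v)$ thus belong to the class used in (\ref{Dn})
and have $E_{2k}=\nu^{4k}[1+o(1)]$. H\"older's inequality between $E_0$ and
$E_{2k}$, with $2k\geq n$, yields
\be
E_0=1+o(1)\,,\qquad E_n\leq w_l^{\,n}\left[1+o(1)\right].
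\label{Enquasi}
\ee

We compare the exact solution $u$ having these data with the standing wave
$\tilde{u}=v\sin(\nu t)/\nu$. The usual estimate, which uses only the norm of
$S$, would keep the two close for a time $\ex^{l\ln l+\cO(l)}$. This is the
square root of the true lifetime and would give the wrong constant in the
decay law. To do better, note that (\ref{modebound}) holds at all
frequencies, so that
\be
\hat{v}(\omega)=\frac{\hat{S}(\omega)}{\omega^2-\nu^2}\,,\qquad
|\hat{S}(\omega)|\leq\eta\equiv\ex^{-l\ln l+Cl}\qquad\text{for all }\omega>0\,.
\ee
The total energy of the difference $u-\tilde{u}$ at time $t\geq0$ is then
\begin{align}
&\int_0^\infty\left[\left(\sin\omega t-\frac{\omega}{\nu}\sin\nu t\right)^2
+\left(\cos\omega t-\cos\nu t\right)^2\right]\hat{v}^2\,d\omega\nonumber\\
&\qquad\leq\int_0^\infty\left[8\sin^2\frac{(\omega-\nu)t}{2}
+\frac{2(\omega-\nu)^2}{\nu^2}\right]
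\frac{\hat{S}^2\,d\omega}{(\omega-\nu)^2(\omega+\nu)^2}
\;\leq\;\frac{4\pi\eta^2t}{\nu^2}+\frac{2\|S\|^2}{\nu^4}\,,
\label{golden}
\end{align}
where we used $\omega+\nu\geq\nu$ and
$\int_{-\infty}^\infty\sin^2(yt/2)\,y^{-2}dy=\pi t/2$. The growth is linear
in time, as in Fermi's golden rule.

Since $\nu\to\infty$, the right hand side of (\ref{golden}) is $o(1)$
uniformly for $t\leq\eta^{-2}$. The standing wave lies entirely in $x>x_0$
and has energy $\|v\|^2\cos^2\nu t+\nu^{-2}Q[v]\sin^2\nu t=1+o(1)$. By the
triangle inequality, the exact solution has $\cE(t)=1+o(1)$ throughout this
time. With (\ref{Enquasi}), we conclude that there is a constant $C_-$ such
that
\be
\cD_n(t)\geq w_l^{-n}\left[1-o(1)\right]\qquad\text{whenever}\qquad
0\leq t\leq\ex^{2l\ln l-C_-l}\,.
\label{lower}
\ee
By Eq.~(\ref{lowl}) with $L=l$, the same wave retains at most a fraction
$1/2+o(1)$ of its energy after a time $\ex^{2l\ln l+Cl}$. In this sense its
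lifetime is $\ex^{2l\ln l+\cO(l)}$.

The two bounds can now be matched. Fix $0<\delta<1$ and let $L_\pm$ be the
integer parts of $(1\pm\delta)\ln t/(2\ln\ln t)$. Then
$2L_\pm\ln L_\pm+\cO(L_\pm)=[1\pm\delta+o(1)]\ln t$. For large $t$,
Eq.~(\ref{upper}) applies with $L=L_-$ and Eq.~(\ref{lower}) applies with
$l=L_+$, giving
\be
w_{L_+}^{-n}\left[1-o(1)\right]\leq\cD_n(t)\leq w_{L_-}^{-n}\,.
\ee
Substituting (\ref{wl}) and letting $\delta\to0$, we finally obtain, as
$t\to\infty$,
\be
\cD_n(t)=\left[\frac{\e^\e(1-\e)^{1-\e}}{a^2\mu^2}\right]^n
\left(\frac{2\mu r_S\,\ln\ln t}{\ln t}\right)^{2n\e}\left[1+o(1)\right].
\label{main}
\ee
This holds for every $0<\e<1$, $\mu>0$, and $n>0$, and the leading term does
not depend on the sphere $x_0$.

The formula has a simple physical meaning. By the time $t$, only the distant
orbits with $l\gtrsim\ln t/(2\ln\ln t)$ are still populated, and
(\ref{main}) is the energy of the lowest of them raised to the power $-2n$.
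The factor $\ln\ln t$ reflects the width of the centrifugal barrier, which
extends from the black hole out to $R\sim l/\mu$. The exponent is small
because the orbital energy grows only as $l^\e$. As a check, the leading term
of (\ref{main}) tends to the constant $\mu^{-2n}$ when $\e\to0$ at fixed $t$.
In Schwarzschild there is indeed no uniform decay, since a broad packet at
rest, placed sufficiently far away, keeps $\cD_n(t)\geq\mu^{-2n}$ for any
given $t$.

\section{Conclusions}
\label{sec:6}

The confinement found in Ref.~\cite{FG} is neither an artifact of the
approximate metric nor a peculiarity of radial free fall. In the exact
geometry of Refs.~\cite{AO1,AO2,AshtekarOlmedo} it affects every worldline of
finite integrated acceleration and every massive scalar wave of finite
energy, and it suppresses completely the Hawking flux of such a field at
infinity. It is caused by the attraction of an effective radial pressure
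decaying as $R^{-2}$, and it persists if the negative energy density is
removed.

For waves, confinement has a consequence that geodesics cannot reveal: all
the energy ends up in the black hole. Eq.~(\ref{main}) gives the optimal
uniform rate of this process. With the same number of derivatives, it is
slower than the rate $(\ln t)^{-2n}$ of the anti-de Sitter case
\cite{HS1,HS2}. The derivation uses only the monotonicity of $R$ and the
expansions (\ref{hor}) and (\ref{inf}), so it applies to any static spherical
black hole that shares them. Changing the interior, or any bounded region
outside the horizon, cannot remove the effect.

These are statements of principle. For a solar mass $\e\sim10^{-26}$, and the
attraction $\e/R$ overtakes the Newtonian one only at $R\sim m/\e$, beyond
the size of the observable universe. Moreover, the error term in (\ref{main})
is not uniform in $\e$, and for one fixed solution the formula is an upper
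bound rather than a prediction of its tail. Our results do not contradict the
weak asymptotic flatness established in \cite{AshtekarOlmedo}, but they show
that it is not enough to define a scattering process in which massive matter
arrives from, or returns to, infinity.

We have treated a minimally coupled test field on a fixed background. It
would be interesting to know whether its backreaction destabilizes the
geometry, as has been suggested for other spacetimes with very long-lived
waves \cite{ERS}. Answering this question requires effective equations for
the coupled system and is beyond the scope of this work.

\end{document}
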